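# A short proof of convergence of the Feireisl–Petcu–She scheme for compressible two-phase flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Petcu and She proved that a discontinuous Galerkin–finite element scheme for a compressible Navier–Stokes–Allen–Cahn system converges to a dissipative weak solution, and to the strong solution when one exists. We give a short, self-contained proof. It covers every pressure exponent $\gamma>d/2$ and needs neither artificial diffusion nor any relation between time step and mesh size.

## 1. Introduction

On the flat torus $\Omega=\mathbb T^d$, $d=2,3$, consider the model of Feireisl, Petcu and Pražák [6]:

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S(\nabla u)-\mu\nabla c,\\
&\partial_tc+u\cdot\nabla c=\mu,\qquad \mu=\Delta c-F'(c).
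\end{aligned}\tag{1}
$$

**Known results.** The convergence theorem is [7, Theorem 5.13]. It assumes:

- a time step comparable to the mesh size $h$;
- $\gamma>3/2$ if $d=3$, and $\gamma>8/7$ if $d=2$;
- an artificial diffusion $h^\varepsilon$ with $\varepsilon>0$, and $\varepsilon<2\gamma-1-d/3$ if $\gamma<2$.

Its proof imports the consistency of the Navier–Stokes part from [5, Theorem 13.2] and the compactness argument for the convective term from [11, Lemma 7.1]. It also imports a discrete internal energy balance and a projection from [12]. Two further sections establish weak–strong uniqueness. I know of no other proof. The later paper [8] proves stability of a different scheme.

For a single fluid, Karper [11] proved convergence to weak solutions for $\gamma>3$, and error estimates for $\gamma>3/2$ are in [9]. Feireisl and Lukáčová-Medviďová [4] and Kwon and Novotný [13] obtained generalized solutions for $\gamma$ arbitrarily close to $1$, using tuned artificial diffusion or pressure.

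**What is new.** The proof below uses only standard finite element estimates and textbook analysis. It rests on three simplifications.

1. Density and momentum are treated as one vector. One identity gives their energy estimate. One pointwise inequality, (14), then shows that the numerical diffusion vanishes in both equations, with no case distinction in $\gamma$ or $\varepsilon$.
2. The discrete Allen–Cahn equation holds pointwise, so it needs no consistency estimate. One compactness argument handles density, momentum and concentration together.
3. The relative energy is computed directly against the strong solution. All phase-field terms reduce to the single expression (21).

The wider range of parameters is a by-product.

Several ideas are borrowed, and the corresponding steps are proved here: entropy variables [15], control of jumps by upwind dissipation [4, 11], the $H^{-1}$–$H^1$ pairing [14], convergence of $\nabla_hc_h$ through its norm [7], the comparison of pressure and energy defects [1], and relative energy [2, 3, 6].

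## 2. Setting and statement

Integrals without a domain are over $\Omega$. We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm and $L^rX$ for $L^r(0,T;X)$. Constants in $\lesssim$ do not depend on the discretization. For a differentiable function $\Psi$, put
$$\Psi(y|x)=\Psi(y)-\Psi(x)-\Psi'(x)\cdot(y-x).$$

### The continuous problem

The structural hypotheses are those of [7]. The pressure $p\in C[0,\infty)\cap C^2(0,\infty)$ satisfies $p(0)=0$ and $p'>0$ on $(0,\infty)$. Its potential satisfies $\rho P'-P=p$ and $P(0)=0$. The functions $P-\underline a\,p$ and $\overline a\,p-P$ are convex for some $\underline a,\overline a>0$, and $P(\rho)\gtrsim\rho^\gamma$ for large $\rho$.

It follows that $P''=p'/\rho>0$, that $p$ is convex, that $P$ is continuous and bounded below, and that $\rho^\gamma+p(\rho)\lesssim1+|P(\rho)|$.

The phase potential is $F(c)=\frac14(c^2-1)^2$ for $|c|\le1$ and $F(c)=(|c|-1)^2$ otherwise. Thus $F\in C^2$, $-1\le F''\le2$ and $F(c)\ge c^2/2-1$.

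The stress is $\mathbb S(\nabla u)=\nu(\nabla u+\nabla u^T-\frac2d\operatorname{div}u\,\mathbb I)+\lambda\operatorname{div}u\,\mathbb I$, with $\nu>0$ and $\lambda\ge0$. Put
$$a(u,v)=\nu\int\nabla u:\nabla v+\Big(\lambda+\tfrac{d-2}{d}\nu\Big)\int\operatorname{div}u\operatorname{div}v .$$
For $u,v\in H^1$ this equals $\int\mathbb S(\nabla u):\nabla v$. For discrete functions the derivatives in $a$ are taken cell by cell.

The energy is
$$E=\int\Big(\tfrac12\rho|u|^2+P(\rho)+\tfrac12|\nabla c|^2+F(c)\Big),$$
and $E_0$ is its value at the data $(\rho_0,u_0,c_0)$.

A **dissipative weak solution** [7, Definition 2.1] is a triple with
$$\rho\ge0,\quad P(\rho),\ \rho|u|^2\in L^\infty L^1,\quad u\in L^2H^1,\quad c\in L^\infty H^1\cap L^2H^2,$$
for which there are a symmetric matrix measure $\mathfrak R\in L^\infty\mathcal M$ and a nonnegative measure $\mathfrak E\in L^\infty\mathcal M$, with $|\mathfrak R|\lesssim\mathfrak E$, such that the following hold. System (1), with $\operatorname{div}\mathfrak R$ added to the right of the momentum equation, holds against test functions in $C_c^1([0,T)\times\Omega)$, with initial values $(\rho_0,\rho_0u_0,c_0)$. Moreover,
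$$E(t)+\mathfrak E(t)(\Omega)+\int_0^t\big(a(u,u)+\|\mu\|_2^2\big)\le E_0\quad\text{for a.e. }t.\tag2$$

A **strong solution** is a solution $(R,U,C)$ of (1) such that, on $[0,T]\times\Omega$, the functions $R,U,C,\nabla C,\Delta C$ are $C^1$, $\operatorname{div}\mathbb S(\nabla U)$ is continuous, and $\inf R>0$.

### The scheme

Take conforming, shape-regular, quasi-uniform periodic triangulations of size $h$. Let $Q_h$ and $X_h$ be the piecewise constant and the discontinuous piecewise affine functions. Let $V_h\subset X_h^d$ be the Crouzeix–Raviart space, in which jumps have mean zero on every face. We write $\hat v$ for the cellwise mean and $\nabla_h$ for the cellwise gradient.

The sum $\sum_{K,L}$ runs over *ordered* pairs of neighbouring cells. Their common face is $\sigma$, and $n$ is its normal from $K$ to $L$. The jump is $[v]=v|_L-v|_K$, and $\{v\}$ is the mean of the two traces. For fixed $\beta>0$, put
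$$B(v,\psi)=\int\nabla_hv\cdot\nabla_h\psi+\sum_\sigma\int_\sigma\Big([\psi]\,n\cdot\{\nabla_hv\}+[v]\,n\cdot\{\nabla_h\psi\}+\frac{[v][\psi]}{h^{1+\beta}}\Big).$$

The time step is $\tau$, with $T/\tau$ an integer. Discrete functions are constant on each interval $((k-1)\tau,k\tau]$, with initial values at $k=0$. Put $v^-(t)=v(t-\tau)$ and $D_tv=(v-v^-)/\tau$.

The unknowns $(\rho_h,u_h,c_h)$ take values in $Q_h\times V_h\times X_h$. Let $u_K$ and $u_\sigma$ be the means of $u_h$ over $K$ and $\sigma$, and set
$$m_h=\rho_h\hat u_h,\qquad z_h=(\rho_h,m_h).$$
For piecewise constant $r$, the upwind flux with artificial diffusion $\alpha_h\ge0$ is
$$\Gamma_{KL}(r)=(u_\sigma\cdot n)\,r_K-\kappa_{KL}(r_L-r_K),\qquad \kappa_{KL}=\alpha_h+\max(-u_\sigma\cdot n,0).\tag3$$
Equivalently, $\Gamma_{KL}(r)=\kappa_{LK}r_K-\kappa_{KL}r_L=-\Gamma_{LK}(r)$. Put $(A_hr)_K=|K|^{-1}\sum_L|\sigma|\,\Gamma_{KL}(r)$.

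Define $f_h=F'(c_h)+\mathbf 1_{\{|c_h|\le1\}}(c_h-c_h^-)$, and define $\mu_h\in X_h$ by
$$\int(\mu_h+f_h)\psi=-B(c_h,\psi)\qquad(\psi\in X_h).\tag4$$
The scheme is
$$D_t\rho_h+A_h\rho_h=0,\tag{5a}$$
$$\int(D_tm_h+A_hm_h)\cdot\phi+a(u_h,\phi)=\int p(\rho_h)\operatorname{div}_h\phi-\int\mu_h\nabla_hc_h\cdot\phi\qquad(\phi\in V_h),\tag{5b}$$
$$D_tc_h+u_h\cdot\nabla_hc_h=\mu_h.\tag{5c}$$

For $\alpha_h=h^\varepsilon$ this is exactly the scheme of [7]. Indeed, $\mu_h$ is the $L^2$ projection onto $X_h$ of the function $\Delta_hc_h-f_h$ used there, and both $\nabla_hc_h\cdot\phi$ and the left side of (5c) lie in $X_h$.

With $H(\rho,m)=|m|^2/(2\rho)+P(\rho)$, the discrete energy is
$$E_h=\int\big(H(z_h)+F(c_h)\big)+\tfrac12B(c_h,c_h).$$

### Initial values and the theorem

As in [7], let $0<\rho_0\in L^\gamma$, $u_0\in L^2$ and $c_0\in H^1$. In [7], $u_h^0$ and $c_h^0$ are given by unspecified projections, defined only on $H^1$ and $H^2$ respectively. The proof there tacitly uses the following property, which we state explicitly:
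$$\rho_h^0>0,\qquad(\rho_h^0,m_h^0,c_h^0)\to(\rho_0,\rho_0u_0,c_0)\ \text{in }\mathcal D',\qquad\limsup E_h^0\le E_0<\infty.\tag I$$
No data are lost in this way. Section 8 shows that $E_0<\infty$ is necessary for the conclusion. It also verifies (I) for the usual interpolants, and for orthogonal projections of arbitrary finite-energy data.

**Theorem.** *Let $\gamma>d/2$ and $0\le\alpha_h\le1$. Let $(\rho_h,u_h,c_h)$ be any sequence of solutions of (5) with $h\to0$, $\tau\to0$, and initial values as in (I).*

1. *Along a subsequence,*
$$\rho_h\overset*\rightharpoonup\rho\ \text{in }L^\infty L^\gamma,\qquad u_h\rightharpoonup u\ \text{in }L^2L^2,\qquad c_h\overset*\rightharpoonup c\ \text{in }L^\infty L^2,$$
*where $(\rho,u,c)$ is a dissipative weak solution.*
2. *If there is a strong solution with the same data, the whole sequence converges to it.*

## 3. Standard tools

We have $h|\sigma|\simeq|K|\simeq h^d$. For $v\in X_h$, scaling gives the inverse and trace inequalities
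$$\|v\|_q\lesssim h^{d/q-d/r}\|v\|_r\quad(1\le r\le q\le\infty),\qquad h\int_{\partial K}\big|v|_K\big|^2\lesssim\int_K|v|^2.$$
For smooth $\Phi$, the Crouzeix–Raviart interpolant $\Pi\Phi$ has the same face means as $\Phi$. It satisfies $\nabla_h\Pi\Phi=\widehat{\nabla\Phi}$ and $\|\Pi\Phi-\Phi\|_\infty\lesssim h$.

Put $j(v)^2=h^{-1}\sum_\sigma\int_\sigma|[v]|^2$. On $V_h$ we have $j(v)\lesssim\|\nabla_hv\|_2$, because each jump vanishes at the centre of its face.

For $v\in X_h$, let $\tilde v$ be the continuous piecewise affine function obtained by averaging the values of $v$ at each vertex [10]. Any two values at a vertex $x$ differ by at most $\sum_{\sigma\ni x}|[v](x)|$. Scaling therefore gives
$$\|v-\tilde v\|_2+h\|\nabla_h(v-\tilde v)\|_2\lesssim h\,j(v).\tag6$$

The trace inequality gives $\big|\sum_\sigma\int_\sigma[v]\,n\cdot\{\nabla_h\psi\}\big|\lesssim j(v)\|\nabla_h\psi\|_2$ on $X_h$. By Young's inequality,
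$$B(v,v)\ge\big(1-O(h^\beta)\big)\|\nabla_hv\|_2^2+\tfrac12h^{-\beta}j(v)^2.\tag7$$
We take $h\le1$ so small that the first coefficient is at least $1/2$.

**Lemma 1.** *Let $\rho\ge0$, $\int\rho\ge\theta>0$ and $\int P(\rho)\le\Theta$. Then, with a constant depending on $\theta$ and $\Theta$,*
$$\|v\|_{H^1}\lesssim\|\nabla v\|_2+\|\sqrt\rho\,v'\|_2+\|v-v'\|_2\qquad(v\in H^1,\ v'\in L^2).$$

*Proof.* Since $P$ is superlinear, $\int\rho\lesssim1$ and $\int\min(\rho,N)\ge\theta/2$ for some $N=N(\theta,\Theta)$. The mean $\bar v$ of $v$ thus satisfies $\frac\theta2|\bar v|\le\int\rho|v'|+N\int|v'-\bar v|$. Apply the Cauchy–Schwarz and Poincaré inequalities. ∎

## 4. The energy estimate

The function $H$ is convex on $\{\rho>0\}$. For $z=(\rho,\rho u)$ and $Z=(R,RU)$, direct calculation gives
$$H'(z)=\big(P'(\rho)-\tfrac12|u|^2,\ u\big),\qquad H'(z)\cdot z=H(z)+p(\rho),\qquad H(z|Z)=\tfrac12\rho|u-U|^2+P(\rho|R).$$

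**Lemma 2.** *We have $\rho_h>0$, $\int\rho_h=\int\rho_h^0$, and*
$$D_tE_h+a(u_h,u_h)+\|\mu_h\|_2^2+\sum_{K,L}|\sigma|\,\kappa_{KL}H(z_L|z_K)\le0.\tag8$$

*Proof.* Suppose $\rho_h^->0$, and integrate (5a) over the union $S$ of the cells where $\rho_h\le0$. Interior fluxes cancel and all fluxes out of $S$ are nonpositive, so $\int_S\rho_h^-\le0$. Hence $S$ is empty. Integrating over $\Omega$ gives conservation of mass.

By (3) and the identity for $H'(z)\cdot z$,
$$H'(z_K)\cdot\Gamma_{KL}(z_h)=\Gamma_{KL}\big(H(z_h)\big)+p(\rho_K)\,u_\sigma\cdot n+\kappa_{KL}H(z_L|z_K).$$
Multiply by $|\sigma|$ and sum. The first term on the right sums to zero, and the second to $\int p(\rho_h)\operatorname{div}_hu_h$.

Now test (5a) with $P'(\rho_h)-\frac12|\hat u_h|^2$ and (5b) with $u_h$, and add. The pressure terms cancel, and $H'(z_h)\cdot D_tz_h\ge D_tH(z_h)$ by convexity. Thus
$$D_t\int H(z_h)+a(u_h,u_h)+\sum_{K,L}|\sigma|\,\kappa_{KL}H(z_L|z_K)\le-\int\mu_h\,u_h\cdot\nabla_hc_h.$$
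By (5c) and (4), the right side equals $-\|\mu_h\|_2^2-B(c_h,D_tc_h)-\int f_hD_tc_h$. Since $B$ is symmetric and nonnegative, $B(c_h,D_tc_h)\ge\frac12D_tB(c_h,c_h)$. Finally,
$$\tau\big(f_hD_tc_h-D_tF(c_h)\big)=F(c_h^-|c_h)+\mathbf 1_{\{|c_h|\le1\}}(c_h-c_h^-)^2\ge0.$$
Where $|c_h|\le1$, this follows from $F''\ge-1$. Where $|c_h|>1$, it holds because $F$ coincides near $c_h$ with its convex minorant $(|c|-1)_+^2$. ∎

Summing (8) in time and using (I) and (7), we obtain
$$\|\rho_h\|_\gamma+\|P(\rho_h)\|_1+\|p(\rho_h)\|_1+\|\sqrt{\rho_h}\,\hat u_h\|_2+\|c_h\|_2+\|\nabla_hc_h\|_2+h^{-\beta/2}j(c_h)\lesssim1\tag9$$
for all $t\in[0,T]$, and
$$\int_0^T\Big(\|\nabla_hu_h\|_2^2+\|\mu_h\|_2^2+\sum_{K,L}|\sigma|\,\kappa_{KL}H(z_L|z_K)\Big)\lesssim1.\tag{10}$$

We record three consequences. First, (6), Lemma 1 with $(v,v')=(\tilde u_h,\hat u_h)$, and the Sobolev and inverse inequalities give, in turn,
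$$\|u_h-\tilde u_h\|_{L^2L^2}+\|\hat u_h-\tilde u_h\|_{L^2L^2}\lesssim h,\qquad\|\tilde u_h\|_{L^2H^1}\lesssim1,\qquad\|u_h\|_{L^2L^6}\lesssim1.\tag{11}$$
Second, by (6) and (9),
$$\|\tilde c_h\|_{L^\infty H^1}\lesssim1,\qquad c_h-\tilde c_h\to0\ \text{ and }\ \nabla_h(c_h-\tilde c_h)\to0\quad\text{in }L^\infty L^2.\tag{12}$$
Third, $|z_h|\le\sqrt{\rho_h}\cdot\sqrt{\rho_h}(1+|\hat u_h|)$, where the second factor is bounded in $L^\infty L^2$. Also $\|\rho_h\|_\infty\lesssim h^{-d/\gamma}$. Hence, with $s=2\gamma/(\gamma+1)$,
$$\|z_h\|_{L^\infty L^s}\lesssim1,\qquad h\|z_h\|_{L^\infty L^2}\lesssim h^{1-d/(2\gamma)}\to0.\tag{13}$$

## 5. Consistency of the upwind flux

**Lemma 3.** *For every $\Phi\in C^\infty(\Omega;\mathbb R^{1+d})$,*
$$r_h:=\int A_hz_h\cdot\Pi\Phi+\int z_h\cdot(\hat u_h\cdot\nabla)\Phi\longrightarrow0\quad\text{in }L^1(0,T).$$

*Proof.* Let $\Phi_K$ and $\Phi_\sigma$ be the cell and face means of $\Pi\Phi$. Antisymmetry of the flux and the divergence theorem on each cell give
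$$r_h=\sum_{K,L}|\sigma|\,\big(\Gamma_{KL}(z_h)-(u_K\cdot n)z_K\big)\cdot(\Phi_K-\Phi_\sigma).$$
Write $\langle g\rangle=h\int_0^T\sum_{K,L}|\sigma|\,g_{KL}$ and $\kappa=\kappa_{KL}$. Since $|\Phi_K-\Phi_\sigma|\lesssim h$, formula (3) yields
$$\|r_h\|_{L^1(0,T)}\lesssim\big\langle|z_K|\,|u_\sigma-u_K|\big\rangle+\big\langle\kappa\,|z_L-z_K|\big\rangle.$$
The first term is $\lesssim h\|z_h\|_{L^2L^2}\|\nabla_hu_h\|_{L^2L^2}$, which tends to zero by (13).

For the second, put $b=H(z_L|z_K)$, and let $*$ denote whichever of $K,L$ has the larger density. We claim that for each $\delta>0$ there is a constant $\Lambda_\delta$ such that
$$|z_L-z_K|\le(1+|u_*|)\big(\delta+\Lambda_\delta\sqrt{\rho_*b}\,\big).\tag{14}$$

Indeed,
$$m_L-m_K=(\rho_L-\rho_K)u_*+\min(\rho_K,\rho_L)(u_L-u_K),$$
and the last term has modulus at most $\sqrt{2\rho_*b}$. To bound the density jump, let $I$ be the part above $\delta$ of the interval between $\rho_K$ and $\rho_L$. Since $p'$ is nondecreasing,
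$$b\ge P(\rho_L|\rho_K)\ge\int_I|\rho_L-r|\,\frac{p'(r)}r\,dr\ge\frac{p'(\delta)}{2\rho_*}\,|I|^2.$$
As $|\rho_L-\rho_K|\le\delta+|I|$, this proves (14).

By (14) and Cauchy–Schwarz,
$$\big\langle\kappa|z_L-z_K|\big\rangle\le\delta\big\langle\kappa(1+|u_*|)\big\rangle+\Lambda_\delta\langle\kappa b\rangle^{1/2}\big\langle\kappa\rho_*(1+|u_*|)^2\big\rangle^{1/2}.$$
Here $\langle\kappa b\rangle\lesssim h$ by (10). Since $\kappa\le1+|u_\sigma|$ and $\|u_h\|_\infty\lesssim h^{-1/2}\|u_h\|_6$, the bounds (9) and (11) give
$$\big\langle\kappa(1+|u_*|)\big\rangle\lesssim1+\|u_h\|_{L^2L^2}^2\lesssim1,\qquad\big\langle\kappa\rho_*(1+|u_*|)^2\big\rangle\lesssim\int_0^T(1+\|u_h\|_\infty)\lesssim h^{-1/2}.$$
Thus $\langle\kappa|z_L-z_K|\rangle\lesssim\delta+\Lambda_\delta h^{1/4}$. Let $h\to0$ and then $\delta\to0$. ∎

## 6. Proof of part 1

By (9)–(13), we may pass to a subsequence along which

- $z_h\overset*\rightharpoonup z=(\rho,m)$ in $L^\infty L^s$, and $\rho_h\overset*\rightharpoonup\rho\ge0$ in $L^\infty L^\gamma$;
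- $\tilde u_h\rightharpoonup u$ in $L^2H^1$, and $\tilde c_h\overset*\rightharpoonup c$ in $L^\infty H^1$;
- $\mu_h\rightharpoonup\mu$ in $L^2L^2$;
- $p(\rho_h)\overset*\rightharpoonup\bar p$ and $P(\rho_h)\overset*\rightharpoonup\bar P$ in $L^\infty\mathcal M$.

By (11) and (12), $u_h$ and $c_h$ converge as the theorem asserts.

Fix smooth functions $\Phi=(\varphi,\phi)$ and $\psi$ of $x$. Test (5a) and (5b) with $\Pi\Phi$, and (5c) with $\psi$. Lemma 3 and the properties of $\Pi$ give
$$
\begin{aligned}
D_t\int z_h\cdot\Pi\Phi&=\int\Big(z_h\cdot(\hat u_h\cdot\nabla)\Phi+p(\rho_h)\operatorname{div}\phi-\mu_h\nabla_hc_h\cdot\phi\Big)-a(u_h,\phi)+o(1),\\
D_t\int c_h\psi&=\int(\mu_h-u_h\cdot\nabla_hc_h)\psi,
\end{aligned}\tag{15}
$$
where $o(1)\to0$ in $L^1(0,T)$. We identify the limit of each term.

**Compactness and convection.** The right sides of (15) are bounded in $L^1(0,T)$. So, up to uniform errors $O(h)$, each spatial Fourier coefficient of $z_h$ and of $\tilde c_h$ is bounded in $BV(0,T)$. By Helly's theorem it converges strongly in $L^2(0,T)$.

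The embeddings $L^s\subset H^{-1}$ and $H^1\subset L^2$ are compact, the first because $\gamma>d/2$ means $s>2d/(d+2)$. The Fourier tails of $z_h$ in $H^{-1}$ and of $\tilde c_h$ in $L^2$ are therefore small uniformly in $h$ and $t$. Hence
$$z_h\to z\ \text{in }L^2H^{-1},\qquad c_h\to c\ \text{in }L^2L^2.\tag{16}$$

Pairing the first limit with $\tilde u_h\rightharpoonup u$ gives $z_h\otimes\tilde u_h\to z\otimes u$ against smooth functions on $[0,T]\times\Omega$. By (11) and (13), we may replace $\tilde u_h$ by $\hat u_h$. The density component then says that $m=\rho u$. The other components say that, in the same sense,
$$\rho_h\hat u_h\otimes\hat u_h\to\rho u\otimes u.\tag{17}$$

**Viscosity.** Integrate by parts on each cell. Since $[u_h]$ has mean zero on each face, we may subtract from $\psi$ its face mean $\psi_\sigma$:
$$\Big|\int\big(\psi\nabla_hu_h+u_h\otimes\nabla\psi\big)\Big|\le\sum_\sigma\int_\sigma|[u_h]|\,|\psi-\psi_\sigma|\lesssim h\,j(u_h).$$
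Thus $\nabla_hu_h\rightharpoonup\nabla u$ in $L^2L^2$.

**The phase field.** The functions $f_h$ are bounded in $L^\infty L^2$. Also $|f_h-F'(c_h)|\le\tau|D_tc_h|$, which tends to zero in $L^2L^1$ by (5c). With (16), this gives $f_h\rightharpoonup F'(c)$ in $L^2L^2$.

Test (4) with the continuous Lagrange interpolant of $\psi$, which tends to $\psi$ in $H^1$. The only face term that remains in $B$ is $O(j(c_h))=O(h^{\beta/2})$. In the limit, $\mu+F'(c)=\Delta c$. In particular $c\in L^2H^2$.

Next test (4) with $c_h$. By (7) and (16),
$$\limsup\|\nabla_hc_h\|_{L^2L^2}^2\le-\lim\int_0^T\!\!\int(\mu_h+f_h)c_h=-\int_0^T\!\!\int c\,\Delta c=\|\nabla c\|_{L^2L^2}^2.$$
So the weak convergence $\nabla_hc_h\rightharpoonup\nabla c$ in $L^2L^2$, which follows from (12), is strong. Consequently $\mu_h\nabla_hc_h\rightharpoonup\mu\nabla c$ and $u_h\cdot\nabla_hc_h\rightharpoonup u\cdot\nabla c$ in $L^1L^1$.

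**Pressure.** Weak lower semicontinuity, applied to the convex functions $p$ and $P-\underline a\,p$, gives
$$0\le\underline a\,\big(\bar p-p(\rho)\big)\le\bar P-P(\rho).$$
Set $\mathfrak E=\bar P-P(\rho)$ and $\mathfrak R=-(\bar p-p(\rho))\mathbb I$. Then $|\mathfrak R|\lesssim\mathfrak E$.

**Conclusion.** For $\theta\in C_c^\infty([0,T))$, extended by zero beyond $T$, and any discrete function $y(t)$,
$$\int_0^T\theta\,D_ty=-\int_0^T\frac{\theta(t+\tau)-\theta(t)}{\tau}\,y(t)\,dt-\frac{y^0}\tau\int_0^\tau\theta.$$
Multiply (15) by $\theta$, integrate, and pass to the limit using (I). This gives the weak equations, including initial values, for the test functions $\theta\Phi$ and $\theta\psi$. Their linear combinations are dense in the $C^1$ norm among all admissible test functions.

Finally, (8) gives $E_h(t)+\int_0^t\big(a(u_h,u_h)+\|\mu_h\|_2^2\big)\le E_h^0$ for all $t$. Integrate against $\theta\ge0$ and take the lower limit. Use (17) for the kinetic energy, (7) and (16) for the phase energy, and weak lower semicontinuity for the dissipation. Since $\bar P=P(\rho)+\mathfrak E$, we obtain (2). This also gives $P(\rho),\,\rho|u|^2\in L^\infty L^1$. ∎

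## 7. Proof of part 2

Part 1 applies to every subsequence, so it suffices to prove the following.

**Proposition.** *A dissipative weak solution $(\rho,u,c)$ and a strong solution $(R,U,C)$ with the same data coincide, and $\mathfrak E=0$, $\mathfrak R=0$.*

*Proof.* Put $w=u-U$, $e=c-C$, $M=\Delta C-F'(C)$, and
$$\mathcal E=\int\Big(\tfrac12\rho|w|^2+P(\rho|R)+\tfrac12|\nabla e|^2+\tfrac12e^2\Big)+\mathfrak E(\Omega)\in L^\infty(0,T).$$
Expanding, $\mathcal E=E+\mathfrak E(\Omega)+X+Y$, where
$$X=\int\Big(\rho\big(\tfrac12|U|^2-P'(R)\big)-\rho u\cdot U+p(R)\Big),\qquad Y=\int\Big(c\,\Delta C+\tfrac12|\nabla C|^2-F(c)+\tfrac12e^2\Big).$$
Both $X$ and $Y$ agree a.e. with absolutely continuous functions whose initial values are given by the data. For $X$ this follows from the weak equations. For $Y$ it follows from the chain rule, since $\partial_tc=\mu-u\cdot\nabla c\in L^2L^{3/2}$ and $c\in L^\infty L^6$. As the data agree, $E_0+X(0)+Y(0)=0$.

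*The fluid terms.* Test the continuity equation with $\frac12|U|^2-P'(R)$ and the momentum equation with $U$:
$$
\begin{aligned}
X'={}&\int\Big(-\rho w\cdot(\partial_t+u\cdot\nabla)U-\rho\,(\partial_t+u\cdot\nabla)P'(R)+\partial_tp(R)-p(\rho)\operatorname{div}U\Big)\\
&+a(u,U)+\int\mu\,U\cdot\nabla c+\int\nabla U:d\mathfrak R.
\end{aligned}
$$
Let $G=(\partial_t+U\cdot\nabla)U+\nabla P'(R)$, a bounded function. The strong equations give
$$RG=\operatorname{div}\mathbb S(\nabla U)-M\nabla C,\qquad(\partial_t+U\cdot\nabla)P'(R)=-p'(R)\operatorname{div}U,$$
and $\int\partial_tp(R)=\int(p(R)-Rp'(R))\operatorname{div}U$. Substituting these and $u=U+w$, we get
$$X'=a(u,u)-a(w,w)+\int\big(\mu\,U\cdot\nabla c+M\,w\cdot\nabla C\big)+Q,\tag{18}$$
where
$$Q=\int\nabla U:d\mathfrak R-\int\Big(\rho\,w\otimes w:\nabla U+p(\rho|R)\operatorname{div}U+(\rho-R)\,w\cdot G\Big).$$

*The phase terms.* Differentiate $Y$ and integrate by parts. Then rearrange the integrand pointwise, using $\Delta C-F'(c)=\mu-\Delta e$:
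$$
\begin{aligned}
Y'&=\int\Big((\Delta C-F'(c))\,\partial_tc+\Delta e\,\partial_tC+e\,\partial_te\Big)\\
&=\int\Big(\mu(\mu-u\cdot\nabla c)+(e-\Delta e)\,\partial_te\Big).
\end{aligned}\tag{19}
$$

Adding the time integrals of (18) and (19) to (2) gives
$$\mathcal E(t)+\int_0^ta(w,w)\le\int_0^t\Big(Q+\int W\Big),\qquad W=M\,w\cdot\nabla C-\mu\,w\cdot\nabla c+(e-\Delta e)\,\partial_te.\tag{20}$$
Put $g=F'(c)-F'(C)$, so that $|g|\le2|e|$. Then
$$\mu=M+\Delta e-g,\qquad\partial_te=\Delta e-g-U\cdot\nabla e-w\cdot\nabla c.$$
On substitution the two terms $\pm\Delta e\;w\cdot\nabla c$ cancel, leaving
$$W=(e-\Delta e)(\Delta e-g-U\cdot\nabla e)-M\,w\cdot\nabla e+(g-e)\,w\cdot\nabla c.\tag{21}$$

*The estimates.* Since $c\in L^\infty H^1$, the integral of the last term in (21) is at most $3\|e\|_4\|w\|_4\|\nabla c\|_2\lesssim\sqrt{\mathcal E}\,\|w\|_{H^1}$. Cauchy–Schwarz for the other terms gives
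$$\int W+\|\Delta e\|_2^2\lesssim\mathcal E+\sqrt{\mathcal E}\,\big(\|\Delta e\|_2+\|w\|_{H^1}\big).$$

For $R$ in a compact subset of $(0,\infty)$ and all $\rho\ge0$,
$$|p(\rho|R)|+(\sqrt\rho-\sqrt R)^2\lesssim P(\rho|R).$$
Near $\rho=R$ this is Taylor's formula. For large $\rho$ it holds because $P$ is superlinear and $p=O(P)$. In the remaining region it follows by compactness. Writing $\rho-R=(\sqrt\rho-\sqrt R)(\sqrt\rho+\sqrt R)$ and using $|\mathfrak R|\lesssim\mathfrak E$, we deduce
$$|Q|\lesssim\mathcal E+\sqrt{\mathcal E}\,\|w\|_2.$$

Finally, mass is conserved, so Lemma 1 with $v=v'=w$ gives $\|w\|_{H^1}^2\lesssim a(w,w)+\mathcal E$. Young's inequality now turns (20) into $\mathcal E(t)\lesssim\int_0^t\mathcal E$. By Gronwall's lemma, $\mathcal E=0$. Hence $\rho=R>0$, $u=U$, $c=C$, and both defects vanish. ∎

This completes the proof of the theorem.

**Remark.** The weak–strong uniqueness theorem [7, Theorem 4.1] also allows more general pressures and Dirichlet conditions. The same proof covers both. Of the pressure, beyond its regularity, we used only $p'>0$, superlinearity of $P$ and $p=O(P)$, and these hold there.

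With Dirichlet conditions, $w,c,e,\partial_tC\in H_0^1$, so no boundary terms arise, and Poincaré's inequality replaces Lemma 1. To test with $U$, cut it off at distance $\delta$ from the boundary. Since $|U|\lesssim\operatorname{dist}(\cdot,\partial\Omega)$, the gradients converge boundedly and pointwise in $\Omega$ as $\delta\to0$, and dominated convergence applies.

## 8. The initial values

**Finite energy is necessary.** For a dissipative weak solution, $(\rho,\rho u)(t)$ has bounded energy. By the weak equations it tends weakly to $(\rho_0,\rho_0u_0)$ as $t\to0$ outside a null set. Weak lower semicontinuity of $\int H$, together with $c_0\in H^1$, gives $E_0<\infty$.

**Verification of (I).** Let $E_0<\infty$, and take $\rho_h^0=\hat\rho_0$ as in [7]. Then (I) holds whenever
$$\int\rho_0|\hat u_h^0-u_0|^2\to0,\qquad\|c_h^0-c_0\|_2+\|\nabla_hc_h^0-\nabla c_0\|_2+h^{-\beta/2}j(c_h^0)\to0.\tag{22}$$
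Indeed, the phase energy then converges, and $\int P(\hat\rho_0)\le\int P(\rho_0)$ by Jensen's inequality. The kinetic energy and momentum converge because
$$\int\rho_h^0|\hat u_h^0|^2=\int\rho_0|\hat u_h^0|^2,\qquad\int m_h^0\cdot\phi=\int\rho_0\,\hat u_h^0\cdot\hat\phi.$$

Condition (22) holds for both of the following choices.

- For $u_0\in H^1$ and $c_0\in H^2$, take the Crouzeix–Raviart and Lagrange interpolants. With $q=2\gamma/(\gamma-1)$, scaling gives $\|\hat u_h^0-u_0\|_q\lesssim h^{1-d/(2\gamma)}\|\nabla u_0\|_2$. Hölder's inequality then gives the first limit. The second holds because $c_h^0$ is continuous and tends to $c_0$ in $H^1$.
- For arbitrary finite-energy data, let $u_h^0$ minimize $\int\rho_0|\hat v-u_0|^2$ over $v\in V_h$. Let $c_h^0$ be the $H^1$ projection of $c_0$ onto the continuous elements of $X_h$. Then (22) follows from the density of smooth functions in $L^2(\rho_0\,dx)$ and in $H^1$.
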